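\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Adam{{\'Ad\'am}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\setA{{\mathcal A}}
\newcommand\setB{{\mathcal B}}
\newcommand\setQ{{\mathcal Q}}
\newcommand\CeP{{\mathsf{C}_{=}\mathsf{P}}}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Similarity of Sparse Circulants]{Similarity of Sparse Circulants:
the Spectral \'Ad\'am Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two $n$-by-$n$ circulants, each with at most $k$ nonzero
entries per row, have the same spectrum. For every $n$ and $k$, this happens
if and only if their eigenvalue sequences can be cut into boundedly many
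arithmetic progressions which match under multipliers and shifts.
Equivalently, the circulants are conjugate by a unitary matrix with boundedly
many nonzero entries in each row and column. The bounds depend only on $k$.
We also show that no efficient criterion exists when $k$ varies, unless the
polynomial hierarchy collapses. Namely, for circulant graphs given by their
residue sets, cospectrality is complete for the exact counting class $\CeP$.
By contrast, we show that isomorphism can be decided in time polynomial in
$k$ and $\log n$.
\end{abstract}


\maketitle

\section{Introduction}

A \emph{circulant} is an $n$-by-$n$ complex matrix whose $(i,j)$ entry is a
function $\alpha_{j-i}$ of the difference $j-i$ mod~$n$. Its \emph{residue
set} is $\setA=\{a:\alpha_a\ne0\}$, and its \emph{weight} is $\#\setA$. Writing
$\zeta=e^{2\pi i/n}$, the eigenvalues of such a matrix $A$ are
\[
\lambda_A(r)=\sum_{a\in\setA}\alpha_a\zeta^{ar}\qquad(r\in\Z/n\Z).
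\]
Circulants are diagonalizable, so two of them are similar exactly when they
have the same spectrum.

Multiplying the residue set of a $(0,1)$ circulant by a unit mod~$n$ does not
change the spectrum. The spectral \Adam\ problem asks to what extent the
converse holds. Wiedemann and Zieve \cite{WZ} studied its bipartite form, in
which $A$ is replaced by $AA^T$. For $(0,1)$ circulants of weight at most $3$
they proved that, if $AA^T$ and $BB^T$ are similar, then these matrices are
conjugate by a permutation matrix, and the residue sets of $A$ and $B$ differ
by an affine map. Both conclusions fail in weight $4$.

In this paper we find what replaces the permutation matrix, for every weight
and every $n$. A \emph{progression of modulus} $d$, where $d\mid n$, is a
coset $X=b+d\Z/n\Z$. The \emph{sequence of $A$ on $X$} is the function
$t\mapsto\lambda_A(b+dt)$ on $\Z$. We call two such sequences $f$ and $g$
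\emph{equivalent} if $g(t)=f(ut+v)$ for some integers $u,v$ with
$\gcd(u,n)=1$. The equivalence class does not depend on the choice of $b$.

\begin{theorem}\label{thm main}
For each $k\ge1$ there is a number $c=c(k)$ such that, for every $n$ and all
$n$-by-$n$ circulants $A$ and $B$ of weight at most $k$, the following are
equivalent:
\begin{enumerate}
\item There are two partitions of $\Z/n\Z$ into progressions of modulus at
most $c$, one for $A$ and one for $B$, such that each equivalence class of
sequences occupies the same total number of residues for $A$ as for $B$.
\item $B=UAU^{-1}$ for a unitary matrix $U$ with at most $c^2$ nonzero entries
in each row and each column.
\item $A$ and $B$ are similar.
\end{enumerate}
One can take $c(k)=\exp\exp(O(k^4))$. Any valid choice has $c(k)>e^{\sqrt k}$
for large $k$.
\end{theorem}

The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are linear algebra, and the
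substance lies in $(3)\Rightarrow(1)$. The theorem says that every pair of
cospectral sparse circulants is explained by a transplantation of
eigenvectors, in the spirit of \cite{Buser}, whose complexity is independent
of $n$. The entries are arbitrary, so the result covers signed and weighted
circulants. It also applies to $AA^T$, which has weight at most $k^2$. Thus
the first conclusion of Wiedemann and Zieve holds in every weight, once the
permutation matrix is replaced by a sparse unitary matrix. Their second
conclusion holds up to bounded ambiguity, even if multiplicities are
forgotten.

\begin{theorem}\label{thm count}
Up to multiplication of the residue set by a unit, at most $2^{O(k^3)}$ of the
$n$-by-$n$ $(0,1)$ circulants $A$ of weight $k$ have a given minimal
polynomial. Up to invertible affine maps, at most $2^{O(k^6)}$ of them have a
given minimal polynomial of $AA^T$.
\end{theorem}

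One might hope for a criterion which remains simple as $k$ grows, like the one
Muzychuk \cite{Muz} found for isomorphism. Our next result is strong evidence
against this. It also treats the two weaker forms of spectral equivalence
proposed at the end of \cite{WZ}. Recall that $\CeP$ is the class of problems
asking whether two $\#\mathsf P$ counts are equal \cite{Wagner}. It contains
$\mathsf{coNP}$, and by Toda's theorem \cite{Toda} it is not contained in the
polynomial hierarchy unless that hierarchy collapses.

\begin{theorem}\label{thm complexity}
Let $A$ and $B$ be $(0,1)$ circulants of weight $k$, specified by writing $n$
and the elements of the two residue sets in binary.
\begin{enumerate}
\item Whether $B=PAP^{-1}$ for some permutation matrix $P$ can be decided in
time polynomial in $k$ and $\log n$.
\item Whether $A$ and $B$ are similar can be decided in time
$2^{O(k^2)}(\log n)^{O(1)}$.
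\item Deciding whether $A$ and $B$ are similar is $\CeP$-complete. So is
deciding whether $AA^T$ and $BB^T$ are similar.
\item For each fixed prime $\ell$, deciding whether $A$ and $B$ have the same
characteristic polynomial mod~$\ell$ is $\CeP$-hard.
\item Deciding whether $A$ and $B$ have the same minimal polynomial is
$\Pi_2^{\mathsf p}$-complete.
\end{enumerate}
The hardness assertions hold even for adjacency matrices of simple undirected
graphs of squarefree order.
\end{theorem}

The spectrum is usually regarded as a cheap substitute for an isomorphism
test. For sparse circulants the roles are reversed. Unless the polynomial
hierarchy collapses, cospectrality does not even admit short certificates. In
particular, no efficiently checkable list of constructions can connect every
cospectral pair in polynomially many steps.

The spectral \Adam\ problem goes back to Elspas and Turner \cite{ET}, who
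settled the case of prime $n$ and found nonisomorphic cospectral circulants of
composite order. Litow and Mans \cite{LM} and Mans, Pappalardi and Shparlinski
\cite{MPS} studied graphs of valency four. The latter authors also showed that
almost all residue sets of a fixed size are determined by the spectrum. Brown
\cite{Brown} proved uniqueness when the prime factors of $n$ are large in
terms of the weight, and cospectral families are constructed in
\cite{Brown,Monius}. The use of vanishing sums of roots of unity, and in
particular the idea behind Theorem~\ref{thm count}, comes from
\cite{Brown,MPS,WZ}. Those papers use such sums to rule out unexpected
coincidences of spectra, whereas Theorem~\ref{thm main} describes all the
coincidences.

In Section~\ref{sec split} we prove the easy implications of
Theorem~\ref{thm main}. Section~\ref{sec roots} contains what we need about
roots of unity, together with the proof of Theorem~\ref{thm count}. We prove
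$(3)\Rightarrow(1)$ in Section~\ref{sec proof}. Section~\ref{sec large} deals
with growing $k$, and contains the lower bound for $c(k)$ and parts (2)--(5)
of Theorem~\ref{thm complexity}. Part (1) is proved in Section~\ref{sec adam},
and Section~\ref{sec future} lists some questions we have not answered.

\section{Splitting a circulant along progressions}\label{sec split}

Let $e_i$, for $i\in\Z/n\Z$, be the standard basis of $\C^n$, and let $S$ be
the shift $Se_i=e_{i-1}$. Then $A=\sum_a\alpha_aS^a$, and the vectors
$v_r=\sum_i\zeta^{ir}e_i$ form an orthogonal basis with
$Av_r=\lambda_A(r)v_r$. We use the letter $S$ for shifts of other sizes as
well.

If $f$ is a sequence of least period $N$, let $C_f$ be the $N$-by-$N$
circulant with $\lambda_{C_f}=f$. Explicitly, if $\omega=e^{2\pi i/N}$ and
$f(t)=\sum_j\gamma_j\omega^{jt}$, then $C_f=\sum_j\gamma_jS^j$. For an
equivalent sequence $g(t)=f(ut+v)$ we get
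$C_g=\sum_j\gamma_j\omega^{jv}S^{ju}$. This is obtained from $C_f$ by
conjugating first by a diagonal unitary matrix and then by a permutation
matrix. So equivalent sequences give matrices which are conjugate by a
monomial unitary matrix.

\begin{proposition}\label{prop easy}
In Theorem~\ref{thm main}, the implications $(1)\Rightarrow(2)\Rightarrow(3)$
hold for any value of $c$.
\end{proposition}

\begin{proof}
Only the first implication needs proof. Let $X=b+d\Z/n\Z$ be a progression,
and let $f$ be the sequence of $A$ on $X$, with least period $N$. The span of
the $v_r$ with $r\in X$ has the orthonormal basis
\[
e_{X,y}=d^{-1/2}\sum_{i\equiv y\bmod{n/d}}\zeta^{bi}e_i
\qquad(y\bmod n/d).
\]
Since $Se_{X,y}=\zeta^be_{X,y-1}$, the matrix of $A$ in this basis is the
circulant of size $n/d$ whose eigenvalue sequence is $f$. Its residue set
consists of multiples of $n/(dN)$. After reordering the basis, it is therefore
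a direct sum of $\#X/N$ copies of $C_f$.

Let $W_A$ be the unitary matrix whose columns are the $e_{X,y}$, where $X$
runs over the partition for $A$. Each column has at most $c$ nonzero entries.
Each row has one nonzero entry for each $X$, and there are at most $c$
progressions $X$. Define $W_B$ likewise. By (1), the matrices $W_A^{-1}AW_A$
and $W_B^{-1}BW_B$ have equally many summands $C_f$ from each equivalence
class. Hence some monomial unitary matrix $V$ conjugates the first to the
second, and we can take $U=W_BVW_A^{-1}$.
\end{proof}

\section{Vanishing sums of roots of unity}\label{sec roots}

A nonempty sum which equals zero is \emph{minimal} if no proper nonempty
subsum equals zero. Any vanishing sum can be partitioned into minimal ones. We
use two known results. The first is due to Mann \cite{Mann}; see also
\cite[Lemma~5.1]{WZ}.

\begin{lemma}[Mann]\label{mann}
Let $m$ be the product of the primes up to $2k$. In a minimal vanishing sum of
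at most $2k$ roots of unity, the ratio of any two terms lies in the group
$\mu_m$ of $m$th roots of unity. Consequently, a sum of at most $2k$ roots of
unity vanishes if and only if its terms in each coset of $\mu_m$ sum to zero.
\end{lemma}

Note that $m$ is even and $m\le4^{2k}$. The second result allows arbitrary
coefficients \cite{Evertse}.

\begin{lemma}[Evertse]\label{evertse}
For nonzero $w_1,\dots,w_s\in\C$, the equation $w_1\xi_1+\dots+w_s\xi_s=1$ has
at most $(s+1)^{3(s+1)^2}$ solutions in roots of unity for which no nonempty
subsum of the left side vanishes.
\end{lemma}

From now on, put $R=(2k)^{16k^2}$.

\begin{lemma}\label{termwise}
Let $w_1,\dots,w_h$ and $w'_1,\dots,w'_{h'}$ be nonzero complex numbers, where
$0\le h,h'\le k$. There is a set $E$ of at most $R$ roots of unity with the
following property. Suppose that
\[
w_1\xi_1+\dots+w_h\xi_h=w'_1\xi'_1+\dots+w'_{h'}\xi'_{h'}
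\]
for roots of unity $\xi_j,\xi'_j$, and that no ratio $\xi_i/\xi_j$ or
$\xi'_i/\xi'_j$ with $i\ne j$ lies in $E$. Then $h=h'$, and the two sides have
the same terms up to order.
\end{lemma}

\begin{proof}
Move all terms to one side. Let $E$ consist of all ratios of two of the
unknowns which can occur together in a minimal vanishing subsum. There are at
most $2^{2k}$ subsums. Dividing a subsum by the negative of one of its terms,
we see from Lemma~\ref{evertse} that it has at most $(2k)^{12k^2}$ minimal
solutions up to scaling. Thus $\#E\le2^{2k}(2k)^{12k^2+2}\le R$.

Under the hypothesis, a minimal vanishing subsum contains at most one term
from each side. As the terms are nonzero, it contains exactly one from each
side, and these two are equal.
\end{proof}

For nonnegative integer entries, one well-chosen eigenvalue already carries
most of the information.

\begin{proof}[Proof of Theorem~\ref{thm count}]
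We prove the first assertion more generally for $A=\sum_{a\in\setA}S^a$, where
$\setA$ is a multiset of size $k$. Let $B$ correspond to another such multiset
$\setB$, and suppose $A$ and $B$ have the same set of eigenvalues. Let $m$ be
as in Lemma~\ref{mann}.

For some $j<k$, the multisets $m^j\setA$ and $m^{j+1}\setA$ have the same
number of distinct elements. Then unequal terms of the sum $\lambda_A(m^j)$
lie in different cosets of $\mu_m$. Choose $s$ with
$\lambda_A(m^j)=\lambda_B(s)$. If the term $\xi$ occurs $t$ times on the left,
then by Lemma~\ref{mann} the terms on the right which lie in $\xi\mu_m$ sum to
$t\xi$. So there are at least $t$ of them, with equality only if they all
equal $\xi$. Both sides have $k$ terms, so equality always holds, and
$m^j\setA=s\setB$.

Thus $m^k\setA=r\setB$ for some integer $r$, and by symmetry
$m^k\setB=r'\setA$ for some $r'$. Hence $rr'\setA=m^{2k}\setA$. If $h$ is the
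order of the group generated by $\setA$, it follows that
$\gcd(rr',h)=\gcd(m^{2k},h)$. So $d=\gcd(r',h)$ divides $m^{2k}$. Write
$r'\equiv ud\pmod h$ with $u$ a unit mod~$n$. Then
\[
m^k(u^{-1}\setB)=d\setA .
\]
There are at most $m^{2k}$ choices for $d$, and each residue has at most $m^k$
preimages under multiplication by $m^k$. This leaves at most
$m^{k^2+2k}=2^{O(k^3)}$ choices for $u^{-1}\setB$.

For the second assertion, apply this to $AA^T$, which corresponds to the
multiset of the $k^2$ differences of elements of $\setA$. Some translate of
$\setA$ is contained in this multiset, so the multiset determines $\setA$ up
to translation and at most $2^{k^2}$ possibilities.
\end{proof}

\section{Proof of main result}\label{sec proof}

We now prove $(3)\Rightarrow(1)$ in Theorem~\ref{thm main}, with
\[
c(k)=R^{\,2\cdot7^{(2k+1)^4}}.
\]
The plan is to choose the progressions so that inequivalent sequences have few
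values in common. There are two obstacles. Terms whose exponents differ by an
element of small order can cancel on a large set. Also, one sequence can be a
large part of another, as $t\mapsto\zeta^{2t}$ is of $t\mapsto\zeta^t$ when
$n$ is even. We remove both obstacles by first finding a scale which separates
the small orders and indices from the large ones.

Let $\setA$ and $\setB$ be the residue sets, and put
$\Sigma=\{1\}\cup\setA\cup\setB$. For vectors
$x,y\in\Sigma^h\subseteq(\Z/n\Z)^h$, let $e(x,y)$ be the least positive
integer $e$ such that $ex$ lies in the cyclic group $\gen y$.

\begin{lemma}\label{gap}
There is an integer $M$, with $M\ge R$ and $M^2\le c(k)$, such that for all
$h$ and all $x,y\in\Sigma^h$ the number $e(x,y)$ either divides $M$ or exceeds
$M^6$.
\end{lemma}

\begin{proof}
First take $h=2$, so that there are at most $(2k+1)^4$ numbers $e(x,y)$. Start
with $M=R$. As long as one of these numbers is at most $M^6$ and does not
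divide $M$, multiply $M$ by it. Each step replaces $M$ by at most $M^7$, and
no number is used twice. So the process ends with $M^2\le c(k)$.

The same $M$ works for every $h$. Suppose that $e(x,y)\le M^6$. For any
indices $i,j$, possibly equal, the number $e((x_i,x_j),(y_i,y_j))$ is at most
$M^6$, and so divides $M$. Hence the sets $\{u\in\Z:uy_j=Mx_j\}$ are residue
classes, any two of which meet. By the Chinese remainder theorem they have a
common element. Thus $Mx\in\gen y$.
\end{proof}

Write $x\approx y$ if both $e(x,y)$ and $e(y,x)$ divide $M$. Since
$e(x,z)\le e(x,y)e(y,z)$, Lemma~\ref{gap} shows that this is an equivalence
relation on $\Sigma^h$. Put
\[
K_x=\bigcap_{y\approx x}\gen{My}.
\]
This group depends only on the class of $x$, and its formation commutes with
permuting coordinates. We have $\gen{M^2x}\subseteq K_x\subseteq\gen{Mx}$, so
\[
K_x=\gen{D_xx}\quad\text{for some integer $D_x$ with }M\mid D_x\mid M^2.
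\]

We can now define the partition for $A$. Begin with a coset $b+\gen M$ in
$\Z/n\Z$. If $Ma=Ma'$, then $\zeta^{(a-a')r}$ is constant on this coset. So we
may combine the terms of $\lambda_A$ having the same value of $Ma$, and
discard the combinations which vanish, to obtain
\[
\lambda_A(r)=\sum_{j=1}^hw_j\zeta^{x_jr}\qquad\text{for all }r\in b+\gen M.
\]
Here $0\le h\le k$, the $w_j$ are nonzero, and $x\in\Sigma^h$ is a vector for
which the $Mx_j$ are distinct. The order of $x_i-x_j$ is
$e((x_i,x_j),(1,1))$, so Lemma~\ref{gap} gives
\begin{equation}\label{separated}
x_i-x_j\text{ has order greater than }M^6\qquad(i\ne j).
\end{equation}
Divide $b+\gen M$ into cosets of $\gen{D_x}$, and call these the
\emph{pieces} of $A$. They are progressions of modulus at most $M^2$, so $A$
has at most $M^2$ pieces in all. Define the pieces of $B$ in the same way.

To a piece $X$, with data $w$ and $x$ as above, attach the set
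\[
\Omega_X=\{(w_1\zeta^{x_1r},\dots,w_h\zeta^{x_hr}):r\in X\}\subseteq(\C^*)^h.
\]
If we embed $(\Z/n\Z)^h$ in $(\C^*)^h$ by means of $\zeta$, then $\Omega_X$ is
a coset of the cyclic group $K_x$. (When $h=0$ it is a single point.) The
\emph{value} of a point of $\Omega_X$ is the sum of its coordinates.

The sequence on $X$ lists the values obtained by starting at a point of
$\Omega_X$ and repeatedly multiplying by a generator of $K_x$. Changing the
starting point or the generator gives an equivalent sequence, because every
unit modulo a divisor of $n$ lifts to a unit mod~$n$. Therefore, if $\Omega_X$
and $\Omega_Y$ agree up to a permutation of coordinates, then the sequences on
$X$ and $Y$ are equivalent.

\begin{lemma}\label{overlap}
Let $X$ and $Y$ be pieces, of either matrix, whose sequences are inequivalent.
Suppose that $\#\Omega_Y\le\#\Omega_X=N$. Then fewer than $N/M^2$ points of
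$\Omega_X$ have the same value as a point of $\Omega_Y$.
\end{lemma}

\begin{proof}
Let $w,x$ and $w',y$ be the data of $X$ and $Y$. Let $E$ be the union of the
sets given by Lemma~\ref{termwise} for the pairs $(w,w')$ and $(w,w)$, so that
$\#E\le2R$. Call a point $(w_j\xi_j)_j$ of $\Omega_X$ \emph{bad} if
$\xi_i/\xi_j\in E$ for some $i\ne j$, and \emph{good} otherwise. Use the same
terms for points $(w'_j\xi'_j)_j$ of $\Omega_Y$.

By \eqref{separated} and the bound $D_x\le M^2$, each ratio $\xi_i/\xi_j$ is
uniformly distributed over a set of more than $M^4$ elements. The same holds
for $Y$. So each of $\Omega_X$ and $\Omega_Y$ has at most $2k^2RN/M^4$ bad
points.

By Lemma~\ref{termwise}, at most $k!$ good points of $\Omega_X$ have any given
value. Hence at most $k!\cdot2k^2RN/M^4$ good points of $\Omega_X$ share their
value with a bad point of $\Omega_Y$.

It remains to count the good points of $\Omega_X$ which share their value with
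a good point of $\Omega_Y$. By Lemma~\ref{termwise}, such points exist only if
$x$ and $y$ have the same length, and then each of them lies in
$\Omega_X\cap\Omega_Y$ for one of the at most $k!$ orderings of the
coordinates of $Y$. Fix an ordering for which this intersection is nonempty.
It is then a coset of $K_x\cap K_y$. Let $t$ be the index of $K_x\cap K_y$ in
$K_x$. The index in $K_y$ is at most $t$, because $\#K_y\le\#K_x$. Thus
$e(x,y)$ and $e(y,x)$ are both at most $tM^2$.

If $t\le M^4$, then Lemma~\ref{gap} gives $x\approx y$. In that case
$K_x=K_y$, so $\Omega_X=\Omega_Y$, contrary to the inequivalence of the
sequences. Hence $t>M^4$, and the intersection has fewer than $N/M^4$ points.

Altogether we have counted at most $5k^2k!\,RN/M^4$ points. This is less than
$N/M^2$, since $5k^2k!<R\le M$.
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)$ in Theorem~\ref{thm main}]
For each equivalence class $\mathcal C$ of sequences, let $\delta(\mathcal C)$
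be the total size of the pieces of $A$ in that class, minus the corresponding
total for $B$. We must show that $\delta$ is identically zero. Equivalent
sequences take a given value $\theta$ with the same frequency, say
$\pi_{\mathcal C}(\theta)$. Since $A$ and $B$ have the same spectrum,
\begin{equation}\label{balance}
\sum_{\mathcal C}\delta(\mathcal C)\,\pi_{\mathcal C}(\theta)=0
\qquad\text{for all }\theta\in\C.
\end{equation}

Suppose $\delta$ is not zero. Among the pieces whose class has $\delta\ne0$,
choose $X$ with $\#\Omega_X$ as large as possible. After interchanging $A$ and
$B$ if necessary, the class of $X$ has $\delta>0$. Every class with $\delta<0$
contains a piece of $B$, so there are at most $M^2$ such classes. By
Lemma~\ref{overlap}, some point of $\Omega_X$ has a value $\theta$ which is
taken by none of them. For this $\theta$ the left side of \eqref{balance} is
positive, a contradiction.
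\end{proof}

\section{The situation for large $k$}\label{sec large}

In this section we let $k$ grow. For a prime $p\mid n$, put
\[
T_p=\sum_{j=1}^{p-1}S^{jn/p}.
\]
The eigenvalue of $T_p$ at $r$ is $p-1$ if $p\mid r$, and is $-1$ otherwise.
We begin with the last assertion of Theorem~\ref{thm main}.

\begin{proposition}
Any $c(k)$ for which Theorem~\ref{thm main} holds satisfies
$c(k)>e^{\sqrt k}$ for all large $k$.
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_h$ be the first $h$ primes, with $h$ maximal subject to
$2\sum p_i\le k$. Let $q_1,\dots,q_h$ be distinct larger primes, and let
$n=\prod p_iq_i$. Put
\[
X_i=S^{n/q_i},\qquad J_i=(1+T_{p_i})/p_i,\qquad
Y_i=X_iJ_i+X_i^{-1}(1-J_i).
\]
The eigenvalue of $Y_i$ at $r$ is that of $X_i$ or its inverse, according to
whether or not $p_i\mid r$. Hence $A=\sum\gamma_iX_i$ and $B=\sum\gamma_iY_i$
are similar for any $\gamma_i\in\C$. Both have weight at most $k$.

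Choose the $\gamma_i$ so that the sums $\sum\gamma_i\xi_i$ with
$\xi_i\in\mu_{q_i}$ are distinct. Let $\Phi$ be a polynomial which maps each
such sum to $\prod\xi_i$. Then $\Phi(A)=\prod X_i$ has weight $1$, while
$\Phi(B)=\prod Y_i$ has weight $\prod2p_i$. If $U$ is as in
Theorem~\ref{thm main}, then $\Phi(B)=U\Phi(A)U^*$, so $c^4\ge\prod2p_i$. By
the prime number theorem, $\log\prod p_i\sim p_h$ and $k\sim p_h^2/\log p_h$.
The result follows.
\end{proof}

Next we prove the upper bounds for the spectral problems in
Theorem~\ref{thm complexity}. Let $\nu(A,B)$ be the number of pairs $(r,s)$
with $\lambda_A(r)=\lambda_B(s)$. The quantity $\nu(A,A)+\nu(B,B)-2\nu(A,B)$
is the sum of the squared differences of the eigenvalue multiplicities.
Therefore
\begin{equation}\label{count}
A\text{ and }B\text{ are similar}\iff\nu(A,A)+\nu(B,B)=2\nu(A,B).
\end{equation}
Cheng, Tarasov and Vyalyi \cite{CTV} showed that one can test in deterministic
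polynomial time whether a sparse integer polynomial vanishes at $\zeta$, with
$n$ and the exponents given in binary. So both sides of the equation in
\eqref{count} are $\#\mathsf P$ counts, and similarity lies in $\CeP$. The
same argument applies to $AA^T$ and $BB^T$. Equality of minimal polynomials
says that for every eigenvalue of either matrix there exists an equal
eigenvalue of the other, so this problem lies in $\Pi_2^{\mathsf p}$.

For part (2) we use Mann's result algorithmically, in the spirit of
\cite{FS}.

\begin{proof}[Proof of Theorem~\ref{thm complexity}(2)]
By \eqref{count} it suffices to compute $\nu(A,B)$. The difference
$\lambda_A(r)-\lambda_B(s)$ is a sum of $2k$ roots of unity. Its
\emph{pattern} is the partition of these terms according to cosets of $\mu_m$,
together with the ratios of terms in the same part. There are at most
$(2km)^{2k}=2^{O(k^2)}$ possible patterns, and by Lemma~\ref{mann} the pattern
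determines whether the sum vanishes.

The pairs $(r,s)$ which realize all the ratios in a given pattern are the
solutions of a system of linear congruences in two unknowns. We can count them
in polynomial time. Subtracting the pairs whose pattern has additional ratios,
and hence fewer parts, gives the number with exactly the given pattern. So we
obtain all these numbers by induction on the number of parts.
\end{proof}

We turn to hardness. As in the work of Plaisted \cite{Plaisted}, truth values
will be encoded by the primes dividing $r$. The difficulty is that an
eigenvalue tends to reveal the whole truth assignment, whereas the spectrum
should reveal only a count. We hide the assignment behind a chain of random
signs, a device familiar from randomized encodings in cryptography \cite{AIK}.
Here the random signs are Legendre symbols.

Fix a prime $\ell$, and let $\setQ$ be a finite set of primes congruent to $1$
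mod~$4\ell$, written in unary. A \emph{test} is a function $g$ from subsets
$z\subseteq\setQ$ to $\{0,1,-1,2\}$ which depends only on the intersection of
$z$ with a specified set of at most $16$ primes. Given a list of tests, call
$z$ \emph{admissible} if no test vanishes at $z$. In that case its
\emph{profile} is the list of the numbers $|g(z)|$, and its \emph{sign}
$\epsilon(z)$ is the product of the signs of the $g(z)$. Put
\[
\varphi(z)=\prod_{q\in z}(q-1),\qquad
\Delta=\sum_{z\text{ admissible}}\epsilon(z)\varphi(z).
\]

\begin{proposition}\label{chain}
From $\setQ$ and a list of at least two tests, one can construct in polynomial
time the residue sets of symmetric $(0,1)$ circulants $A$ and $B$, of equal
weight, with zero diagonal and squarefree $n$, such that the following hold.
\begin{enumerate}
\item[(a)] $A$ and $B$ have the same minimal polynomial if and only if every
profile which occurs does so with both signs.
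\item[(b)] If no test takes the value $2$, then each of the following is
equivalent to $\Delta=0$: similarity of $A$ and $B$; similarity of $AA^T$ and
$BB^T$; congruence mod~$\ell$ of the characteristic polynomials of $A$ and
$B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The order $n$ will be divisible by every $q\in\setQ$. For $r\in\Z/n\Z$, put
$z(r)=\{q\in\setQ:q\nmid r\}$. Suppose the test $g$ depends on the set
$\setQ_g$, and let $D$ be the product of the primes in $\setQ_g$. Define
\[
G^\pm=\sum_{y\subseteq\setQ_g}\max(\pm g(y),0)
\prod_{q\in y}(q-1-T_q)\prod_{q\in\setQ_g\setminus y}(1+T_q).
\]
The eigenvalue of $G^\pm$ at $r$ is $D\max(\pm g(z(r)),0)$. Each $G^\pm$ has
weight at most $D$, and its entries are integers of polynomially bounded size
which do not depend on $n$.

Choose a polynomially bounded $L$ exceeding the absolute values of all these
entries, such that $h=L+(\text{number of tests})$ is odd. Label the tests as
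$g_{L+1},\dots,g_h$, with corresponding $D_i$ and $G_i^\pm$. For $0\le i\le L$
put $g_i=1$ and $D_i=1$. Let $p_1,\dots,p_h$ be the first $h$ primes outside
$\setQ$ which are congruent to $1$ mod~$4\ell$. They are polynomially bounded,
by the prime number theorem for progressions. Put
$n=p_1\cdots p_h\prod_{q\in\setQ}q$.

We first replace the integer entries by zeros and ones. For $0<t<L$, define
\[
[0]=0,\qquad[-t]=T_{p_1}+\dots+T_{p_t},\qquad[t]=T_{p_L}\cdot[-t].
\]
These are $(0,1)$ circulants, and $[\pm t]$ has eigenvalue $\pm t$ whenever
$r$ is coprime to $p_1\cdots p_L$. Let $\widetilde G_i^\pm$ be obtained from
$G_i^\pm$ by replacing each term $tS^a$ by $[t]S^a$. This is a $(0,1)$
circulant, and it has the same eigenvalue as $G_i^\pm$ for such $r$. It is
also an integer polynomial in the matrices $T_p$, because the coefficient of
$S^a$ in $G_i^\pm$ depends only on the order of $a$.

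Next we build the chain. For $1\le i\le h$, let
\[
\Gamma_i=\sum_{j=1}^{p_i-1}\Bigl(\frac j{p_i}\Bigr)S^{jn/p_i}.
\]
This matrix is symmetric. Its eigenvalue at $r$ is the Gauss sum
$\rho_i\sqrt{p_i}$, where $\rho_i=(\frac r{p_i})$. For $i=0$ and $i=h+1$, make
the convention that $p_i$, $\rho_i$, $T_{p_i}$ and $\Gamma_i$ all equal $1$.
For $0\le i\le h$, the two matrices
\[
F_i^\pm=\tfrac12\bigl(T_{p_i}T_{p_{i+1}}\pm\Gamma_i\Gamma_{i+1}\bigr)
\]
are $(0,1)$ circulants whose residue sets partition the elements of order
$p_ip_{i+1}$ into two halves. Put
\[
W=\sum_{i=1}^LF_i^+
+\sum_{i=L+1}^h\bigl(\widetilde G_i^+F_i^++\widetilde G_i^-F_i^-\bigr),
\qquad A=F_0^++W,\qquad B=F_0^-+W.
\]
Each product here is a $(0,1)$ circulant, since its factors are supported on
subgroups of coprime orders. Different summands have disjoint residue sets, as
one sees from their components modulo the $p_j$; for a summand with $i>L$ the
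components with $j>L$ suffice. So $A$ and $B$ are symmetric $(0,1)$ circulants
with zero diagonal. They have equal and polynomially bounded weight, and their
residue sets can be listed in polynomial time.

We now compare the spectra. First consider the residues $r$ divisible by some
$p_j$ with $1\le j\le h$, grouped according to the least such $j$. Let $u$ be
a unit which is a quadratic nonresidue modulo $p_1,\dots,p_{j-1}$ and is $1$
modulo the other prime factors of $n$. Replacing $r$ by $ur$ permutes this set
of residues. It does not change the eigenvalue of any $T_p$. It negates
$\rho_1,\dots,\rho_j$, where $\rho_j=0$, and fixes the later $\rho_i$. So it
negates $\rho_0\rho_1$ and fixes every other product $\rho_i\rho_{i+1}$. Hence
$\lambda_B(ur)=\lambda_A(r)$, and these residues contribute equally to the two
spectra.

Now let $r$ be coprime to $p_1\cdots p_h$. Write $z=z(r)$ and
$\sigma_i=\rho_i\rho_{i+1}$. Then
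\begin{equation}\label{eigen}
\lambda_A(r)=\frac12\sum_{i=0}^hD_i
\Bigl(\eta_i|g_i(z)|+\sigma_ig_i(z)\sqrt{p_ip_{i+1}}\Bigr),
\end{equation}
where $\eta_0=\eta_h=-1$ and the other $\eta_i$ are $1$. For fixed $z$, the
vector $\sigma$ runs over the sign vectors with product $1$. Each occurs
$C\varphi(z)$ times, where $C=\prod_{i=1}^h\frac{p_i-1}2$. The eigenvalues of
$B$ are given by the same formula, with $\sigma$ running over the sign vectors
with product $-1$.

If some $g_i(z)$ is zero, then \eqref{eigen} does not involve $\sigma_i$, so
again the contributions to the two spectra are equal. If instead $z$ is
admissible, put $a_i=|g_i(z)|$ and $\tau_i=\sigma_i\sgn g_i(z)$. Then
\eqref{eigen} becomes
\[
\theta(a,\tau)=\frac12\sum_{i=0}^hD_ia_i
\bigl(\eta_i+\tau_i\sqrt{p_ip_{i+1}}\bigr).
\]
Thus $z$ contributes $C\varphi(z)$ copies of $\theta(a,\tau)$ to the spectrum
of $A$ when $\prod\tau_i=\epsilon(z)$, and to the spectrum of $B$ when
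$\prod\tau_i=-\epsilon(z)$.

Every eigenvalue of $A$ or $B$ is a rational combination of $1$ and the $h+1$
radicals $\sqrt{p_ip_{i+1}}$, and these numbers are linearly independent over
$\Q$. So the $\theta(a,\tau)$ are distinct. They also differ from the
eigenvalues treated earlier, in each of which some radical has coefficient
zero. This proves (a).

In the situation of (b), every $a_i$ is $1$. The multiplicity of
$\theta(a,\tau)$ in $A$ exceeds that in $B$ by $C\Delta\prod\tau_i$, and all
other multiplicities agree. If $\Delta=0$, then $A$ and $B$ are similar. The
other two properties follow, since $AA^T=A^2$ and $BB^T=B^2$.

Suppose then that $\Delta\ne0$, so that $A$ and $B$ are not similar. For a
rational combination $\theta$ of $1$ and the radicals, let $s(\theta)$ be the
product of the signs of the coefficients of the radicals, with $\sgn0=0$.
Since $h+1$ is even, $s(\theta)$ depends only on $\theta^2$. The sums of $s$
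over the two spectra differ by $2^{h+1}C\Delta$. Hence $A^2$ and $B^2$ are not
similar.

Finally, reduce the eigenvalues modulo a prime of $\Z[\zeta]$ above $\ell$,
with residue field $\mathbb F$. The number $t_i=D_i\sqrt{p_ip_{i+1}}$ reduces
to $\pm1$. Let $\psi$ be a complex character of the additive group of
$\mathbb F$ with $\psi(1)\ne1$, and let $\theta_0=\theta(a,(-1,\dots,-1))$.
The sums of $\psi$ over the two reduced spectra differ by
\[
C\Delta\,\psi(\theta_0)\prod_{i=0}^h\bigl(\psi(t_i)-1\bigr),
\]
which is a nonzero complex number. So the reduced spectra are different
multisets, and the characteristic polynomials are incongruent mod~$\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm complexity}(3)--(5)]
Only hardness remains. To each Boolean variable we assign four primes,
congruent to $1$ mod~$4\ell$, with
\[
q_1+q_2=q_3+q_4,
\]
all the primes being distinct. These can be found greedily among primes of
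polynomial size. Indeed, there are $\gg x/\log x$ eligible primes up to $x$,
and any $t$ integers in $[1,x]$ with $\binom t2>2x$ include two pairs with the
same sum. Such pairs are automatically disjoint. Let $\setQ$ be the set of all
the assigned primes.

Given $z\subseteq\setQ$, call a variable \emph{false} if $z$ meets its four
primes in $\{q_1\}$ or $\{q_2\}$, \emph{true} if $z$ meets them in $\{q_3\}$
or $\{q_4\}$, and \emph{undefined} otherwise. The sum of $\varphi(z)$ over the
sets $z$ which encode a given truth assignment is $\prod(q_1+q_2-2)$. In
particular it is the same for all assignments. Any function of at most four
variables with values in $\{0,1,-1,2\}$ gives a test, if we give it the value
$0$ whenever one of its variables is undefined. For each variable we include
the constant function $1$ of that variable, so that every admissible $z$
encodes an assignment.

Deciding whether a Boolean circuit accepts exactly half of its inputs is
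$\CeP$-complete. Given a circuit with gates of fan-in at most two, take a
variable for each input and each gate. For each gate include the test which is
$1$ if that gate is evaluated correctly and $0$ otherwise. Include also the
test which is $1$ or $-1$ according as the output is true or false. Then
$\Delta$ is a positive constant times the number of accepted inputs minus the
number of rejected inputs. Parts (3) and (4) now follow from
Proposition~\ref{chain}(b).

Deciding the truth of $\forall x\,\exists y\,\Psi(x,y)$, where $\Psi$ is a
conjunction of clauses with three literals, is $\Pi_2^{\mathsf p}$-complete
\cite{Stockmeyer}. Introduce one more variable $w$, and include the following
tests. For each clause, take the test which is $1$ if the clause holds or $w$
is false, and $0$ otherwise. For each $x_i$, take the test which is $1$ or $2$
according to the value of $x_i$. Lastly, take the test which is $-1$ or $1$
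according as $w$ is true or false. The profiles which occur correspond to the
assignments to $x$. Each occurs with sign $1$, and it occurs with sign $-1$
exactly when $\Psi(x,y)$ holds for some $y$. Part (5) follows from
Proposition~\ref{chain}(a).
\end{proof}

\section{Comparison with the \Adam\ problem}\label{sec adam}

Muzychuk's solution of the isomorphism problem for circulant digraphs
\cite{Muz} gives a test which is polynomial in $n$. To prove
Theorem~\ref{thm complexity}(1), we must apply his criterion without factoring
$n$ and without listing his generalized multipliers. We begin by stating the
criterion; see also \cite[\S2]{KS}.

Let $v_p$ denote the $p$-adic valuation. A \emph{key} is a family of integers
$\kappa_{p,j}$, for primes $p\mid n$ and $1\le j\le v_p(n)$, which is
nondecreasing in $j$ and satisfies $0\le\kappa_{p,j}<j$. Put $\kappa_{p,0}=0$.
For $d\mid n$, let $H_d$ be the subgroup of $\Z/n\Z$ of order
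$\prod_pp^{\kappa_{p,v_p(d)}}$, and put $d'=d/\#H_d$. Let $\setA_d$ be the set
of elements of order $d$ in $\setA$. The \emph{key of $\setA$} is the largest
key for which every $\setA_d$ is a union of cosets of $H_d$. Dividing by $n/d$
and reducing mod~$d'$ identifies $\setA_d/H_d$ with a subset $\bar\setA_d$ of
$(\Z/d'\Z)^*$.

A \emph{generalized multiplier} for a key is a family of integers $m_{p,j}$,
coprime to $p$, with
\begin{equation}\label{genmult}
m_{p,j+1}\equiv m_{p,j}\pmod{p^{\,j-\kappa_{p,j+1}}}\qquad(1\le j<v_p(n)).
\end{equation}
For each $d\mid n$ it induces a unit $u_d$ mod~$d'$, defined by
$u_d\equiv m_{p,j}\pmod{p^{\,j-\kappa_{p,j}}}$ whenever $j=v_p(d)\ge1$.

\begin{theorem}[Muzychuk]\label{muz}
The circulant digraphs with nonempty residue sets
$\setA,\setB\subseteq(\Z/n\Z)\setminus\{0\}$ are isomorphic if and only if
$\setA$ and $\setB$ have the same key, and some generalized multiplier for
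this key satisfies $u_d\bar\setA_d=\bar\setB_d$ for all $d\mid n$.
\end{theorem}

In \cite{KS,Muz} the multiplier acts on $\Z/p^t\Z$, where $t=v_p(n)$, by
$\sum x_ip^i\mapsto\sum m_{p,t-i}x_ip^i$. By \eqref{genmult}, on elements of
order $p^j$ this agrees with multiplication by $m_{p,j}$ modulo the subgroup
of order $p^{\kappa_{p,j}}$. This gives the form stated above.

\begin{proof}[Proof of Theorem~\ref{thm complexity}(1)]
Isomorphic digraphs have the same number of loops and of components. After
checking this, we may remove $0$ from the residue sets and pass to components.
So assume that $n>1$, and that each of $\setA$ and $\setB$ omits $0$ and
generates $\Z/n\Z$.

We first compute the keys. For nonempty $\setA_d$, let $s_d$ be the number of
translations which preserve $\setA_d$. Then $s_d\le k$, and we find $s_d$ by
trying the differences of elements of $\setA_d$. The key of $\setA$ is given
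by
\[
\kappa_{p,j}=\min\bigl(\{j-1\}\cup
\{v_p(s_d):\setA_d\ne\emptyset,\ v_p(d)\ge j\}\bigr).
\]
Since $\setA$ generates, for each $p$ some nonempty $\setA_d$ has
$v_p(d)=v_p(n)$. Hence $\kappa_{p,j}=0$ for all $p>k$, and the key can be
computed using only the primes up to $k$. By Theorem~\ref{muz}, we may assume
that $\setB$ has the same key and the same set $\mathcal D$ of element orders.
Note that $\#\mathcal D\le k$.

For $d\in\mathcal D$, let $C_d$ be the set of units $u$ mod~$d'$ with
$u\bar\setA_d=\bar\setB_d$. Each such $u$ is the quotient of an element of
$\bar\setB_d$ by one fixed element of $\bar\setA_d$. So we can list $C_d$, and
$\#C_d\le k$. If some $C_d$ is empty, the digraphs are not isomorphic.
Otherwise each $C_d$ is a coset $c_dI_d$ of a subgroup $I_d$.

Next we determine which families of units $(u_d)_{d\in\mathcal D}$ are induced
by a generalized multiplier. For $d,e\in\mathcal D$ and a prime $p$, let
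$i\le j$ be the numbers $v_p(d)$ and $v_p(e)$ in increasing order. Define a
common divisor $N_{d,e}$ of $d'$ and $e'$ by
\[
v_p(N_{d,e})=
\begin{cases}
i-\kappa_{p,i}&\text{if }i=j,\\
\min_{i\le t<j}\,(t-\kappa_{p,t+1})&\text{if }i<j.
\end{cases}
\]
For $p>k$ this is $v_p(\gcd(d,e))$, so $N_{d,e}$ can be computed without
factoring $n$. We claim that $(u_d)$ is induced by a generalized multiplier if
and only if
\begin{equation}\label{compatible}
u_d\equiv u_e\pmod{N_{d,e}}\qquad\text{for all }d,e\in\mathcal D.
\end{equation}

Necessity follows from \eqref{genmult}. For sufficiency, fix $p$. The
conditions with $i=j$ let us choose $m_{p,j}$ consistently at each positive
level $j$ of the form $v_p(d)$. Given two consecutive such levels $i<j$, let
$t$ attain the above minimum. Use the value $m_{p,i}$ at levels $i,\dots,t$,
and the value $m_{p,j}$ at levels $t+1,\dots,j$. Below the lowest such level,
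keep the value constant. The resulting family satisfies \eqref{genmult}, which
proves the claim.

It remains to decide whether \eqref{compatible} has a solution
$u_d=c_d\gamma_d$ with $\gamma_d\in I_d$. Let $I_{d,e}$ be the group generated
by the images of $I_d$ and $I_e$ mod~$N_{d,e}$. It has at most $k^2$ elements,
which we can list. If some $c_e/c_d$ lies outside $I_{d,e}$, there is no
solution. Otherwise a solution exists exactly when $(c_e/c_d)_{d,e}$ lies in
the image of the homomorphism
\[
\prod_dI_d\longrightarrow\prod_{d,e}I_{d,e},\qquad
(\gamma_d)_d\longmapsto(\gamma_d/\gamma_e)_{d,e}.
\]
The target acts faithfully on the disjoint union of the groups $I_{d,e}$,
which has at most $k^4$ points, and we know at most $k^2$ elements which
generate the image. So this is a membership problem in a permutation group,
which can be solved in polynomial time \cite{FHL}.
\end{proof}

\section{Future directions}\label{sec future}

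Our bounds for $c(k)$ are far apart. We do not know whether
Theorem~\ref{thm main} holds with $c(k)=\exp(k^{O(1)})$, even for $(0,1)$
circulants.

The algorithm of Section~\ref{sec adam} applies the same permutation to rows
and columns. It would be interesting to test the relation $B=PAQ$ of
\cite{WZ}, with independent permutation matrices $P$ and $Q$, in time
polynomial in $k$ and $\log n$. Our results do not do this.

Finally, we have no analogue of Theorem~\ref{thm main} for characteristic
polynomials modulo a prime. The lemmas of Section~\ref{sec roots} fail in that
setting, since every nonzero element of a finite field is a root of unity.

\begin{thebibliography}{99}

\bibitem{AIK} B. Applebaum, Y. Ishai and E. Kushilevitz,
\emph{Cryptography in $\mathrm{NC}^0$}, SIAM J. Comput. \textbf{36} (2006),
845--888.

\bibitem{Brown} J. Brown, \emph{Isomorphic and nonisomorphic, isospectral
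circulant graphs}, arXiv:0904.1968.

\bibitem{Buser} P. Buser, \emph{Isospectral Riemann surfaces}, Ann. Inst.
Fourier \textbf{36} (1986), 167--192.

\bibitem{CTV} Q. Cheng, S. P. Tarasov and M. N. Vyalyi, \emph{Efficient
algorithms for sparse cyclotomic integer zero testing}, Theory Comput. Syst.
\textbf{46} (2010), 120--142.

\bibitem{ET} B. Elspas and J. Turner, \emph{Graphs with circulant adjacency
matrices}, J. Combin. Theory \textbf{9} (1970), 297--307.

\bibitem{Evertse} J.-H. Evertse, \emph{The number of solutions of linear
equations in roots of unity}, Acta Arith. \textbf{89} (1999), 45--51.

\bibitem{FS} M. Filaseta and A. Schinzel, \emph{On testing the divisibility of
lacunary polynomials by cyclotomic polynomials}, Math. Comp. \textbf{73}
(2004), 957--965.

\bibitem{FHL} M. Furst, J. Hopcroft and E. Luks, \emph{Polynomial-time
algorithms for permutation groups}, Proc. 21st IEEE Symposium on Foundations
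of Computer Science (1980), 36--41.

\bibitem{KS} I. Kov\'acs and L. \v Sinkovec, \emph{Cyclic $m$-DCI-groups and
$m$-CI-groups}, arXiv:2501.10723.

\bibitem{LM} B. Litow and B. Mans, \emph{A note on the \'Ad\'am conjecture for
double loops}, Inform. Process. Lett. \textbf{66} (1998), 149--153.

\bibitem{Mann} H. B. Mann, \emph{On linear relations between roots of unity},
Mathematika \textbf{12} (1965), 107--117.

\bibitem{MPS} B. Mans, F. Pappalardi and I. Shparlinski, \emph{On the spectral
\'Ad\'am property for circulant graphs}, Discrete Math. \textbf{254} (2002),
309--329.

\bibitem{Monius} K. M\"onius, \emph{Constructions of isospectral circulant
graphs}, Elem. Math. \textbf{75} (2020), 45--57.

\bibitem{Muz} M. Muzychuk, \emph{A solution of the isomorphism problem for
circulant graphs}, Proc. London Math. Soc. \textbf{88} (2004), 1--41.

\bibitem{Plaisted} D. A. Plaisted, \emph{New NP-hard and NP-complete
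polynomial and integer divisibility problems}, Theoret. Comput. Sci.
\textbf{31} (1984), 125--138.

\bibitem{Stockmeyer} L. J. Stockmeyer, \emph{The polynomial-time hierarchy},
Theoret. Comput. Sci. \textbf{3} (1976), 1--22.

\bibitem{Toda} S. Toda, \emph{PP is as hard as the polynomial-time hierarchy},
SIAM J. Comput. \textbf{20} (1991), 865--877.

\bibitem{Wagner} K. W. Wagner, \emph{The complexity of combinatorial problems
with succinct input representation}, Acta Inform. \textbf{23} (1986),
325--356.

\bibitem{WZ} D. Wiedemann and M. E. Zieve, \emph{Equivalence of sparse
circulants: the bipartite \'Ad\'am problem}, arXiv:0706.1567.

\end{thebibliography}

\end{document}
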